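\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\Read}{\textsf{Read}}
\newcommand{\Write}{\textsf{Write}}
\newcommand{\PRead}{\textsf{Persistent-Read}}
\newcommand{\Build}{\textsf{Build}}

\title{Cache-Oblivious Persistence with Nested Tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davoodi, Fineman, Iacono and \"Ozkan showed that every cache-oblivious data
structure can be made partially persistent. We give a simpler construction and
proof, based on one recursive record that is filled in place and never moved.
The bounds also improve: for $V$ writes to $U$ cells, the space falls from
$\Oh(U^{\log 3}+V\log U)$ to $\Oh(U^{1+\eps}+V)$, and the effective block size
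rises from $B^{(1-\eps)/\log 3}$ to $B^{1-\eps}$.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the cache-oblivious persistence theorem of
Davoodi, Fineman, Iacono and \"Ozkan~\cite{DFIO}. We recall the setting and the
earlier work, and then state the bounds.

\paragraph{Persistence.}
An ordinary, or \emph{ephemeral}, data structure forgets its old state when it
is updated. A \emph{partially persistent} one keeps each state as a
\emph{version}. Any version may be queried, and only the newest may be updated.
Driscoll, Sarnak, Sleator and Tarjan~\cite{DSST} obtained persistence with
constant overhead for pointer structures of bounded in-degree.
Dietz~\cite{Dietz} studied persistent arrays in the RAM.

\paragraph{The cache-oblivious model.}
In the model of Frigo, Leiserson, Prokop and Ramachandran~\cite{FLPR}, memory
is divided into blocks of $B$ words, and a cache holds $M$ words. The cost of a
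computation is the number of blocks transferred into the cache under an optimal
replacement strategy. The algorithm is told neither $M$ nor $B$, so it needs
locality at every scale.

\paragraph{Previous persistence results for memory models.}
Persistent dictionaries are known both when $B$ is given~\cite{BSTT} and when
it is not~\cite{BCR,Twigg}. The first transformation for arbitrary
cache-oblivious structures is that of~\cite{DFIO}. Ondr\'a\v{c}ek and
Mi\v{c}ka~\cite{OM} reduced its space to $\Oh(U+V\log U)$ by storing the same
trees in a packed-memory array, at the price of a polylogarithmic factor on
writes. Their analysis builds on the lemmas of~\cite{DFIO}, and we know of no
independent proof of the theorem.

\paragraph{Persistence in the cache-oblivious model.}
As observed in~\cite{DFIO}, it is enough to make the memory array persistent
while keeping nearby cells of each version near one another. Their
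\emph{space-time tree} halves the address range at each level and gives each
node room for one extra child. A subtree covering $w$ addresses then reserves
$\Theta(w^{\log 3})$ words, yet $w$ writes can use it up. Because of this gap,
old trees must be compressed into a second representation. The size of that
representation and the cost of producing it each need their own argument.

\paragraph{Our results.}
Let $U$ be the size of the array and $V$ the number of writes. Fix a constant
$0<\eps<1$, and put $\alpha=(1-\eps)/\log 3$ and $\lambda=1+\log_B U$, with
$\log=\log_2$. Let $T(M',b)$ be the ephemeral cost of a sequence of operations
with cache size $M'$ and block size $b$. Up to constant factors the bounds are
as follows, and those for writes are amortized.

\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
 & Davoodi et al.~\cite{DFIO} & This paper\\ \hline
Block size & $b=B^{\alpha}$, \ $b'=b/\log B$ & any $b\le B^{1-\eps}$\\
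Space & $U^{\log 3}+V\log U$ & $U^{1+\eps}+V$\\
Reads in the present & $T(M/3,B)$ & $T(M/3,B)$\\
Reads in one past version
 & $\lambda\,T(\Theta(\frac{Mb}{\lambda B}),b)$
 & $\lambda\,T(\Theta(\frac{Mb}{\lambda B}),b)$\\
$k$ writes
 & $T(\Theta(\frac{Mb}{B}),b)+k\log U/B^{\alpha}$
 & $T(\Theta(\frac{Mb}{B}),b)+k/B^{1-\eps}$\\
Writes to distinct cells
 & $\lambda\,T(\Theta(\frac{Mb'}{B}),b')$
 & $T(\Theta(\frac{Mb}{B}),b)$\\ \hline
\end{tabular}
\end{center}

Since $1/\log 3<2/3$, our structure with $\eps=1/3$ already gives all the
bounds of~\cite{DFIO}, for every value of their parameter at once. Our space
bound and that of~\cite{OM} are incomparable.

The cache sizes are written with $\Theta(\cdot)$, as in the introduction
of~\cite{DFIO}. The theorems there display the constant $\frac13$, but their
proofs reach it by counting $\Oh(1)$ and $\Oh(\lambda)$ blocks as exactly $1$
and $\lambda$. We therefore read it as an unspecified constant. Our constants
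depend only on $\eps$, and we do not optimize them.

\paragraph{Overview of methods.}
We make the space reserved for a subtree equal, up to a constant, to the number
of writes needed to use it up. A \emph{tile} covering $w$ addresses splits them
into $d\approx w^{\delta}$ parts, where $\delta=\eps/2$. Inside its own record
it has room for $d$ initial children and about $d^{1+\delta}$ replacements. The
initial children are a vanishing fraction of the total, so the record has
$\Oh(w^{1+\delta})$ words (Lemma~\ref{lem:size}) and lasts for at least
$w^{1+\delta}$ writes (Lemma~\ref{lem:life}).

A used-up tile has thus paid for its space and can stay where it is. Locality
is immediate, because every subtree is one interval of memory. Compared
with~\cite{DFIO}, there is no compression, no closing of rectangles, no replay
of the history when the array grows, and no analysis of subtrees in a biased
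van Emde Boas layout. One induction serves for both the space bound and the
amortization. The only outside result used is the classical static search tree
(Fact~\ref{fact:veb}).

Several ingredients are borrowed. From~\cite{DFIO} we keep the copy of the
present array with pointers to leaves, the rule of climbing from a leaf and
recopying a subtree into reserved space, and the analysis by imitating the
ephemeral cache. Time-stamped pointers, and copying a node when its spare
fields run out, come from~\cite{DSST}. Degrees that are a fixed power of the
subtree size come from exponential search trees~\cite{AT}, which Bender, Cole
and Raman~\cite{BCR} applied to cache-oblivious persistence. Recursive records
with preallocated room for smaller ones appear in the $x$-box of~\cite{xdict}.

\section{Preliminaries}

We use the model of~\cite{DFIO}.

\paragraph{Ephemeral primitives.}
A data structure works on an array $A[0],A[1],\dots$ whose cells are initially
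blank. \Read$(i)$ returns $A[i]$, and \Write$(i,x)$ stores $x$ there.

\paragraph{Ephemeral cache-oblivious runtime and space usage.}
Cut $A$ into \emph{ephemeral blocks} of $b$ consecutive cells. For a nonempty
sequence of operations, $T(M',b)$ counts the operations whose block is not
among the $\lfloor M'/b\rfloor$ distinct blocks most recently used by the
sequence. In particular the ephemeral cache starts empty, and $T\ge1$. Space is
measured by the highest address touched. We let $U\ge1$ be the least integer
exceeding every address of $A$ touched so far. As in~\cite{DFIO}, we require
$U=\Oh(V)$, where $V$ is the number of \Write s so far.

A word holds a value, an address or a version number, and computation on
$\Oh(1)$ registers is free. We assume that $B\ge2$ and that $M/B$ is at least a
sufficiently large constant.

\paragraph{Persistence.}
Version $v$, written $A_v$, is the array after $v$ \Write s. For $v\le V$,
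\PRead$(v,i)$ returns $A_v[i]$. The ephemeral cost of a sequence of these is
that of \Read s at the same addresses. To make a data structure persistent, we
run it on the persistent array and answer a query about version $v$ by
replacing each \Read$(i)$ with \PRead$(v,i)$.

\section{Data Structure}

Throughout, $\delta=\eps/2<1/2$.

\subsection{Tiles}

A \emph{tile} covers an interval of addresses. The length $w$ of this interval
is a power of two, called the \emph{width} of the tile. Every tile has a header
of $\Oh(1)$ words holding its interval and a pointer to its parent, if it has
one. A tile of width $1$ is a \emph{leaf} and stores one value.

For $w\ge2$, let $d$ be the least power of two with $d\ge w^\delta$, and let
\[
n=d+\lceil d^{1+\delta}\rceil .
\]
Then $2\le d\le w$, $d<2w^\delta$ and $n\le d^3$. The interval is split into
$d$ equal \emph{columns}, and the tile contains the following.
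\begin{itemize}
\item There are $n$ \emph{slots}, each with room for one child tile of width
$w/d$. A child covers one column, and any slot may serve any column. Slots are
filled in order, and the header counts the filled ones.
\item Each column has a \emph{history} of capacity $n$. It lists the children
made for that column as pairs (version, pointer), in increasing order of
version.
\end{itemize}

\subsection{Global data structure}

We keep four arrays.
\begin{itemize}
\item $H$ holds the \emph{roots}, the tiles without a parent, one after another
in order of creation. The interval of every root starts at address $0$.
\item $R[v]$ points to the root for version $v$.
\item $C[i]$ is the present value of $A[i]$.
\item $P[i]$ points to the present leaf for address $i$.
\end{itemize}
Registers hold $V$, the width of the present root and the end of $H$. Initially
$R[0]$ points to a blank leaf for address $0$, and so does $P[0]$.

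The \emph{tree of version $v$} starts at $R[v]$ and takes, in each column of
each tile it reaches, the last child whose version is at most $v$. The
\emph{present tree} is the tree of version $V$.

\subsection{How the tiles are stored}

The entries $C[j],P[j],R[j],H[j]$ have addresses $2j,6j+1,6j+3,6j+5$. The
arrays can thus grow without being moved, and the interleaving changes the
block counts below by only a constant factor.

A tile is a contiguous part of $H$, with its children inside it:
\[
\boxed{\strut\text{ header }}\boxed{\strut\text{ $d$ histories }}
\boxed{\strut\text{ slot $1$ }}\boxed{\strut\text{ slot $2$ }}
\boxed{\strut\ \cdots\ }\boxed{\strut\text{ slot $n$ }}
\]
For the histories we use the standard static search tree.

\begin{fact}[Prokop~\cite{Prokop}; see also~\cite{BFJ}]\label{fact:veb}
A complete binary tree with $N$ constant-size nodes can be stored in an array
of $\Oh(N)$ words, in an order that depends only on $N$, so that every
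root-to-leaf path lies in $\Oh(1+\log_B N)$ blocks and is followed with that
many transfers. No pointers are needed.
\end{fact}

A history consists of its length and such a tree with $n\le N<2n$. Its $j$th
pair is stored at the node of in-order rank $j$. To find the last pair with
version at most $v$, we search the tree and treat nodes of rank beyond the
length as $+\infty$. Emptying a history or appending to it touches $\Oh(1)$
words. Unused nodes and unfilled slots need no initialization.

\begin{lem}\label{lem:size}
A tile of width $w$ occupies $S(w)=\Oh(w^{1+\delta})$ words.
\end{lem}
\begin{proof}
We have $S(1)=\Oh(1)$ and $S(w)=n\,(S(w/d)+\Oh(d))$. Since
$n\le d^{1+\delta}(1+2d^{-\delta})$ and $S(w/d)\ge w/d$,
\[
\frac{S(w)}{w^{1+\delta}}\le\frac{S(w/d)}{(w/d)^{1+\delta}}
\,(1+2d^{-\delta})\,(1+\Oh(d^2/w)).
\]
As $d=\Theta(w^\delta)$, the last two factors have product
$1+\Oh(w^{-\gamma})$, where $\gamma=\min(\delta^2,1-2\delta)>0$. The product of
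these terms over all powers of two $w$ converges.
\end{proof}

\subsection{Executing operations}

\subsubsection{\Read$(i)$}
The answer is $C[i]$.

\subsubsection{\PRead$(v,i)$}
If $i$ is outside the interval of the root $R[v]$, return blank. Otherwise
descend the tree of version $v$, searching in each tile the history of the
column that contains $i$, and return the value in the leaf.

\subsubsection{\Write$(i,x)$}
The subroutine \Build$(I,p)$ copies the present contents of an interval $I$
into a new tile with parent~$p$.
\begin{itemize}
\item If $p$ is a tile, place the new tile in the next free slot of $p$, and
append it with version $V$ to the history of column $I$. If $p$ is nil, reserve
the next $S(|I|)$ words of $H$ for it and point $R[V]$ to it. In both cases,
write its header.
\item If $I=\{j\}$, store $C[j]$ in the new leaf and point $P[j]$ to it.
Otherwise, for each column $J$ of the new tile $q$ in turn, empty the history
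of $J$ and call \Build$(J,q)$.
\end{itemize}
No stack is needed, since the headers record where to return and how many
columns are done. \Write$(i,x)$ now has three steps.
\begin{enumerate}
\item Increment $V$, and set $C[i]=x$ and $R[V]=R[V-1]$.
\item If $i$ is outside the interval of the root, call
\Build$([0,w),\text{nil})$ for the least power of two $w>i$, and stop.
\item Set $t=P[i]$. While $t$ has a parent with no free slot, move $t$ to that
parent. Then call \Build$(\text{interval of }t,\ \text{parent of }t)$.
\end{enumerate}

\paragraph{Correctness.}
A \Write\ replaces the present tree, or a subtree of it covering $i$, by a
fresh copy of the corresponding part of $C$. By induction, the leaves of the
present tree hold $A_V$, the array $P$ points to them, and all cells beyond the
root are blank. Later \Write s change no existing leaf and append only pairs
with larger versions. Hence the tree of version $v$ never changes, and \PRead\
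is correct.

\medskip
A \Write\ that reaches step~3 \emph{hits} the tiles on the path from the old
leaf $P[i]$ to its root, so it hits at most one tile of each width. It
\emph{exhausts} those that $t$ visits. An exhausted tile leaves the present
tree and is never hit again.

\begin{lem}\label{lem:life}
An exhausted tile of width $w$ has been hit by at least $w^{1+\delta}$
\Write s.
\end{lem}
\begin{proof}
A leaf is hit by the \Write\ that exhausts it. A wider tile is exhausted only
if it has no free slot. It was built with $d$ filled slots, and each of the
other $\lceil d^{1+\delta}\rceil$ was filled by a \Write\ that exhausted a
child, a different child each time. No \Write\ hits two children, and a \Write\
that hits a child hits the tile. By induction there were at least
$d^{1+\delta}(w/d)^{1+\delta}=w^{1+\delta}$ hits.
\end{proof}

\section{Analysis}

\subsection{Space usage}

\begin{thm}
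The structure uses $\Oh(U^{1+\eps}+V)$ space.
\end{thm}
\begin{proof}
A \Write\ hits at most one root, so by Lemmas~\ref{lem:size} and~\ref{lem:life}
the exhausted roots take $\Oh(V)$ words in all. Any other root is the present
one or was replaced by a wider one in step~2. Root widths never decrease, so
the widths of these other roots are distinct powers of two below $2U$. They
take $\Oh(U^{1+\delta})$ words in all. The arrays $C$, $P$ and $R$ take
$\Oh(U+V)$.
\end{proof}

\subsection{Comments on memory allocation}

The notions of this subsection are used only in the analysis. Put
$\beta=B^{1-\eps}$ and fix an integer $b$ with $1\le b\le\beta$. Call a tile
\emph{small} if its width is at most $B^{1-\delta}$, and \emph{large}
otherwise. A \emph{chunk} is a small tile that is a root or has a large parent.
In any version, the chunks partition the interval of the root. The \emph{blocks
of a chunk} are those that meet its record, or the entries of $C$ and $P$ on
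its interval.

\begin{lem}\label{lem:chunk}
A chunk has $\Oh(1)$ blocks, and unless it is a root its width exceeds
$\beta/2$. In any version, an ephemeral block of $b$ cells meets at most three
chunks.
\end{lem}
\begin{proof}
A chunk has width at most $B$, and by Lemma~\ref{lem:size} its record has
$\Oh(B^{(1-\delta)(1+\delta)})=\Oh(B)$ words. If its parent has width
$w>B^{1-\delta}$, its own width is
$w/d>w^{1-\delta}/2>B^{1-2\delta}/2=\beta/2$. An interval that meets four
chunks contains two of them, and so is longer than $\beta$.
\end{proof}

Since replacement is optimal, any particular way of managing the cache gives an
upper bound. We set aside $2M/3$ words for \Read, and $M/6$ for each of \PRead\
and \Write. The bounds below therefore also hold when sequences of the three
kinds are interleaved.

To analyze a sequence, we give each ephemeral block a \emph{footprint}, a set
of at most $f$ of our blocks. We keep in cache the footprints of the blocks
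that are in the ephemeral cache. While the footprints stay fixed, this costs at
most $f$ transfers per ephemeral transfer. For an ephemeral cache of size
$M'\le Mb/(12fB)$ the footprints take at most $M/12$ words, which leaves half
of a share of $M/6$ as working space. This condition determines the constant
$c=c(\eps)>0$ below. If $M'<b$, every operation counts as an ephemeral
transfer, and we just fetch the blocks of its footprint as they are used.

\subsection{Analysis of Read}

\begin{thm}
A sequence of \Read s with ephemeral cost function $T$ costs $\Oh(T(M/3,B))$.
\end{thm}
\begin{proof}
The entries of $C$ for an ephemeral block of $B$ cells lie in two of our
blocks. So $2M/3$ words suffice to imitate an ephemeral cache of size $M/3$, at
twice the cost.
\end{proof}

\subsection{Analysis of Persistent-Read}

\begin{thm}
For every integer $1\le b\le B^{1-\eps}$, a sequence of \PRead s on one
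version, with ephemeral cost function $T$, costs
\[
\Oh\!\left(\lambda\; T\!\left(\frac{cMb}{\lambda B},\,b\right)\right),
\qquad\text{where }\lambda=1+\log_B U .
\]
\end{thm}
\begin{proof}
Let the version be $v$, and consider one of its chunks. All addresses in the
chunk take the same route to it: in each large tile they choose the same column
and search its history for the same key $v$. Later \Write s do not alter these
searches, since they only replace $+\infty$ by versions greater than $v$.

A large tile has $d>B^{\delta(1-\delta)}$ and $n\le d^3$. By
Fact~\ref{fact:veb}, the part of the route in its header and history lies in
$\Oh(1+\log_B n)=\Oh(\log_B d)$ blocks. The values of $d$ along the route
multiply to at most the width of the root, which is below $2U$. So the route
and the chunk together lie in $\Oh(\lambda)$ blocks.

Let the footprint of an ephemeral block $Y$ consist of these blocks for each of
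the at most three chunks that meet $Y$, along with $R[v]$ and the header of the
root. It is fixed, has size $f=\Oh(\lambda)$, and contains everything that
\PRead$(v,i)$ touches for $i\in Y$.
\end{proof}

\subsection{Analysis of Write}

\begin{thm}\label{thm:write}
For every integer $1\le b\le B^{1-\eps}$, a sequence of $k$ successive
\Write s, possibly mixed with \Read s, with ephemeral cost function $T$, has
amortized cost
\[
\Oh\!\left(T\!\left(\frac{cMb}{B},\,b\right)+\frac{k}{B^{1-\eps}}\right).
\]
\end{thm}
\begin{proof}
The \emph{new tile} of a \Write\ is the one made by its outermost call to
\Build. Let $W$ be the total width of the new tiles of the sequence, and
abbreviate $T=T(cMb/B,b)$. We first show that the actual cost is
$\Oh(T+W/\beta)$.

Let the footprint of an ephemeral block $Y$ consist of the blocks holding
$C[Y]$ and the blocks of the present chunks that meet $Y$. By
Lemma~\ref{lem:chunk} we have $f=\Oh(1)$, so following the ephemeral cache
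costs $\Oh(T)$. This covers the \Read s. We also keep in cache the end of $R$,
the first $B$ entries of $C$ and $P$, and the present root while it is small.
Loading these at the start and advancing through $R$ costs $\Oh(1+k/B)$, and
$k\le W$. It remains to count the further cost of a \Write\ whose new tile has
width $w$, including the cost of changed footprints.

\begin{itemize}
\item \emph{The new tile has a small parent.} The climb and \Build\ touch only
the blocks of the chunk that covers $i$, and these are in the footprint. The
set of present chunks does not change. There is no further cost.

\item \emph{The new tile is large or has a large parent.} By
Lemma~\ref{lem:chunk}, \Build\ creates at most $2w/\beta$ chunks, and since
$d\ge2$ it creates fewer large tiles than chunks. It completes the chunks one
at a time, for $\Oh(1)$ transfers each. Outside them it touches $\Oh(1)$ words
per chunk or large tile created. The climb, if there is one, passes through one
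chunk and some large tiles of an old subtree of the same shape, and inspects at
most one more header. Every block that joins a footprint is a block of a new
chunk. All of this costs $\Oh(w/\beta)$.

\item \emph{The new tile is a small root.} The old root is then small as well,
so it is in cache, and the new root follows it directly in $H$. The only blocks
to fetch are those into which $H$ grows. Since $w^\delta\le B^{\eps}=B/\beta$,
it grows by $S(w)=\Oh(wB/\beta)$ words. All small roots are adjacent in $H$, so
the \Write s of this kind together cost $\Oh(1+W/\beta)$.
\end{itemize}
This proves the bound $\Oh(T+W/\beta)$.

Now consider the first $V$ \Write s of the whole history. Those that stop at
step~2 make tiles whose widths are distinct powers of two below $2U$. Every
other \Write\ exhausts a tile as wide as its new tile, and by
Lemma~\ref{lem:life} at most $V/w^{1+\delta}$ tiles of width $w$ have been
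exhausted. So the total width of all new tiles is at most
\[
4U+\sum_{w=1,2,4,\dots} w\cdot\frac{V}{w^{1+\delta}}=\Oh(U+V)=\Oh(V).
\]
Hence a charge of $\Oh(1/\beta)$ per \Write\ covers, at every moment, all the
terms $W/\beta$ incurred so far.
\end{proof}

\begin{thm}
If the \Write s in Theorem~\ref{thm:write} go to distinct cells, the amortized
cost is $\Oh(T(cMb/B,\,b))$.
\end{thm}
\begin{proof}
The $k$ cells lie in at least $k/b$ ephemeral blocks, and the ephemeral
execution loads each of them. So $k/B^{1-\eps}\le k/b\le T(cMb/B,b)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AT}
A.~Andersson and M.~Thorup.
Dynamic ordered sets with exponential search trees.
\emph{J. ACM} 54(3), 2007.

\bibitem{BCR}
M.~A. Bender, R.~Cole, and R.~Raman.
Exponential structures for efficient cache-oblivious algorithms.
In \emph{ICALP}, 2002.

\bibitem{xdict}
G.~S. Brodal, E.~D. Demaine, J.~T. Fineman, J.~Iacono, S.~Langerman, and
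J.~I. Munro.
Cache-oblivious dynamic dictionaries with update/query tradeoffs.
In \emph{SODA}, 2010.

\bibitem{BFJ}
G.~S. Brodal, R.~Fagerberg, and R.~Jacob.
Cache oblivious search trees via binary trees of small height.
In \emph{SODA}, 2002.

\bibitem{BSTT}
G.~S. Brodal, S.~Sioutas, K.~Tsakalidis, and K.~Tsichlas.
Fully persistent B-trees.
In \emph{SODA}, 2012.

\bibitem{DFIO}
P.~Davoodi, J.~T. Fineman, J.~Iacono, and \"O.~\"Ozkan.
Cache-oblivious persistence.
In \emph{ESA}, LNCS 8737, pages 296--308, 2014. arXiv:1402.5492.

\bibitem{Dietz}
P.~F. Dietz.
Fully persistent arrays.
In \emph{WADS}, 1989.

\bibitem{DSST}
J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, and R.~E. Tarjan.
Making data structures persistent.
\emph{J. Comput. Syst. Sci.} 38(1):86--124, 1989.

\bibitem{FLPR}
M.~Frigo, C.~E. Leiserson, H.~Prokop, and S.~Ramachandran.
Cache-oblivious algorithms.
\emph{ACM Trans. Algorithms} 8(1), 2012.

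\bibitem{OM}
L.~Ondr\'a\v{c}ek and O.~Mi\v{c}ka.
Cache-oblivious representation of B-tree structures.
arXiv:2209.09166.

\bibitem{Prokop}
H.~Prokop.
\emph{Cache-oblivious algorithms}.
Master's thesis, MIT, 1999.

\bibitem{Twigg}
A.~Twigg.
Persistent cache-oblivious streaming indexes.
arXiv:1707.08186.

\end{thebibliography}

\end{document}
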